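\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cayley}{\mathrm{Cayley}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{On critical probabilities of finitely presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Throughout, a generating set $S$ of a group $G$ is finite, closed under inversion and does not contain $1$, so $\Cayley(G,S)$ is a simple graph of degree $\#S$. Declare its edges open independently with probability $p$. The {\em critical probability} $p_c(G,S)$ is the supremum of those $p$ for which all open clusters are almost surely finite. We denote by $\Crit(G)$ the set of the numbers $p_c(G,S)$, where $S$ runs over all generating sets of $G$.

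A sequence of real numbers $\alpha_1,\alpha_2,\dots$ is {\em computable} if an algorithm, given $i$ and $n$, finds a rational number within $2^{-n}$ of $\alpha_i$. A number is computable if the corresponding constant sequence is.

Olshanskii and Sapir \cite{OS} drew attention to the set $\Crit(G)$ in their work on $k$-free-like groups, that is, groups having $k$-generator Cayley graphs of unbounded girth with Cheeger constants bounded away from $0$. They asked how this set can vary among such groups, and whether it consists of algebraic numbers when $G$ is hyperbolic, as it does when $G$ is virtually free \cite{Sp}. Kassabov and Pak \cite{KP} proved that $p_c$ takes continuum many values on Cayley graphs, so some values are transcendental. A cardinality argument, however, says nothing about finitely presented groups. Bodart and Osin \cite{BO} found finitely presented groups with transcendental spectral radius, growth rate and entropy. These groups have unsolvable word problem, and the numbers are transcendental because they are not computable. Neither method allows one to choose the value.

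We show that critical probabilities of finitely presented groups can be prescribed exactly, and that infinitely many of them can be prescribed in one group.

\begin{theorem}\label{main}
There is a rational number $p_0>0$ with the following property. For every computable sequence $\alpha_1,\alpha_2,\dots$ in $(0,p_0)$ there exist a finitely presented group $G$ with solvable word problem and generating sets $Z_1,Z_2,\dots$ of $G$ such that $p_c(G,Z_i)=\alpha_i$ for every $i$. The group $G$ is $k$-free-like for all large $k$.
\end{theorem}

For example, there is one finitely presented group $G$ such that $\Crit(G)$ contains all algebraic numbers and all rational multiples of $\pi$ in $(0,p_0)$. The next theorem shows that the computability assumption is the right one.

\begin{theorem}\label{conv}
Let $G$ be a finitely generated recursively presented group of exponential growth. If the word problem in $G$ is solvable, then $\Crit(G)$ is the set of terms of a computable sequence. Otherwise no number in $\Crit(G)$ is computable.
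\end{theorem}

Thus {\em a set of computable numbers in $(0,p_0)$ is contained in $\Crit(G)$ for some finitely presented group $G$ of exponential growth if and only if it is contained in a computable sequence.} For a hyperbolic group, in contrast, $\Crit(G)$ is never dense in an interval.

\begin{theorem}\label{hyp}
Let $G$ be a non-elementary hyperbolic group. Then every non-empty subset of $\Crit(G)$ has a largest element, and every value is attained by only finitely many generating sets up to automorphisms of $G$.
\end{theorem}

The construction also applies to the spectral radius $\rho(G,S)$ of the simple random walk, and there it covers the whole interval $(0,1)$.

\begin{theorem}\label{spec}
For every computable sequence $\rho_1,\rho_2,\dots$ in $(0,1)$ there exist a finitely presented group $G$ with solvable word problem and generating sets $Z_i$ of $G$ such that $\rho(G,Z_i)=\rho_i$ for every $i$.
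\end{theorem}

The question about algebraicity for hyperbolic groups is not settled here: the groups in Theorem \ref{main} are free products, but they contain $\Z^2$.

The difficulty in Theorem \ref{main} is that a Higman embedding changes $p_c$, and the change depends on the program which lists the relations. So we let the program compute the percolation characteristics of the very group which simulates it, and correct the error by its choice of further relations. Kleene's recursion theorem makes this legitimate. The embedding is arranged so that the effect of each relation can be estimated from both sides.

We borrow several ideas. The embedding combines Higman's rope trick (see \cite[Chapter IV]{LS}) with the theorem of Birget, Olshanskii, Rips and Sapir \cite{BORS}. The generating sets in Lemma \ref{hide} are modelled on those in \cite{OS}. The coupling in Lemma \ref{cover} is that of Benjamini and Schramm \cite{BS}, and the groups $A_i(W)$ are of the kind used in \cite{Co}. Theorems \ref{conv} and \ref{hyp} are short deductions from results of Hutchcroft \cite{Hu} and of Martineau and Severo \cite{MS}. The second half of Theorem \ref{conv} follows the argument of \cite{BO}, and Theorem \ref{hyp} follows the scheme used by Fujiwara and Sela \cite{FS} for growth rates.

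\medskip

We start with some facts about percolation. A {\em marked group} is a group with a chosen generating set, whose size we denote by $d$. Free and direct products are marked by the union of the generating sets unless stated otherwise. For a given $p\in(0,1)$, let $\chi(G)$ be the expected number of vertices in the cluster of $1$, and let $\varphi(G)=1-1/\chi(G)$. Counting paths gives $\chi\le 1/(1-dp)$ and $\varphi\le dp$ if $dp<1$. For infinite $G$, the number $\chi$ is finite if and only if $p<p_c$ (see \cite{DT}).

(P1) Let $\chi_R$ be the expected number of vertices joined to $1$ by open paths inside the ball of radius $R$, and let $\beta_R$ be the expected number of such vertices at distance exactly $R$. Cut an open path at its first visit to the sphere and apply the van den Berg--Kesten inequality. This gives the standard bound
$$\chi_R\le\chi\le\chi_R/(1-\beta_R)\qquad\hbox{if }\beta_R<1.$$
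If $\chi<\infty$, then $\beta_R\to0$. Hence, wherever $\chi$ is finite, it is continuous on the space of marked groups, and one can certify its finiteness and compute it from $p$ and a solution of the word problem.

(P2) (Koz\'akov\'a \cite{Ko}.) In a free product, the probability that $1$ is joined to $g$ is the product of the corresponding probabilities for the syllables of $g$. Summing over normal forms, we get $\chi(G_1*\dots*G_r)=\sum_{s\ge0}(\sum_i\varphi(G_i))^s$ if all $\chi(G_i)$ are finite. So $\varphi$ is additive as long as the sum is less than $1$. If the sum equals $1$, then $p$ is the critical probability of the free product, since the sum is strictly increasing in $p$.

A {\em covering} is an epimorphism of marked groups $G\to\bar G$ which restricts to a bijection of the generating sets. A word is {\em new} if it equals $1$ in $\bar G$ but not in $G$. A {\em new cycle} is a new word labelling a simple closed path in the Cayley graph of $\bar G$. A shortest new word is a new cycle. We put
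$$\Delta(z)=\sum z^{|w|},$$
where the sum is over all new cycles $w$. A {\em scattered subword} of a word is obtained by deleting some of its letters.

\begin{lemma}\label{cover}
Let $G\to\bar G$ be a covering and $dp\le\frac12$. Suppose that the Cayley graph of $\bar G$ has $\nu$ different cycles of length $\ell$ passing through $1$ and labelled by new words. Then
$$\nu\,(p/2)^\ell\le\chi(G)-\chi(\bar G)\le 8\Delta(2p).$$
\end{lemma}

\proof Take a percolation on $G$, with cluster $K$ of $1$. We explore a cluster $\bar K$ in $\bar G$, choosing a lift $v'$ of every discovered vertex $v$ and starting with $1'=1$. At each step take an unexamined edge at a discovered vertex $v$, and give it the state of its lift at $v'$. If the edge is open and its other end $u$ is undiscovered, let $u'$ be the other end of this lift. Different edges have different lifts, so $\bar K$ is distributed as the cluster of $1$ in $\bar G$. It is almost surely finite, and $K'=\{v'\colon v\in\bar K\}$ is contained in $K$. Hence $\chi(G)-\chi(\bar G)=\Ex\,\#(K\setminus K')$.

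Call an edge $uv$ with $u,v\in\bar K$ {\em bad} if its lift at $u'$ does not end at $v'$. Such an edge has two lifts meeting $K'$. Both leave $K'$, and exactly one of them was examined. All other edges leaving $K'$ are closed.

The open cluster of $1$ in $\bar G$ coincides with a given one of our $\nu$ cycles with probability at least $p^\ell(1-p)^{d\ell}\ge(p/2)^\ell$. In that case some open edge is bad, so $K\ne K'$. These $\nu$ events are disjoint, which proves the lower bound.

A bad edge and the exploration tree determine a cycle with a new label, joined to $1$ by a simple path. All edges of this figure are distinct, and all except possibly the bad one are open. Put $D=\sum|w|p^{|w|}\le\Delta(2p)$, the sum being over new cycles. Since $\sum_s(dp)^s\le2$, the expected number of open bad edges is at most $2D$, and the expected number of all bad edges is at most $2D/p$. An unexamined lift is open with conditional probability $p$. So the expected number of open edges leaving $K'$ is at most $4D$. The edges disjoint from $K'$ are unexamined. Therefore each open edge leaving $K'$ leads on average to at most $\chi(G)\le2$ vertices outside $K'$. \endproof

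The next lemma allows us to generate a large group while seeing only a chosen subgroup at short distances. Let $U$ be generated by non-trivial elements $b_1,\dots,b_r$, not necessarily distinct. Let $M\le U$ be a subgroup with generating set $T$, and let $L\ge3$. The group $U*\la t\ra$, where $t$ has infinite order, is generated by
$$S(T,L)=T\cup\{t,c_1,\dots,c_r\}^{\pm1},\qquad c_j=t^{jL}b_jt^{jL}.$$
To {\em expand} a word over $S(T,L)$ is to replace every $c_j$ by $t^{jL}b_jt^{jL}$. The letters $b_j^{\pm1}$ which then appear are {\em hidden}, and the letters from $T$ are {\em visible}. A word is {\em reduced} if it has no subword $c_j^{\epsilon}vc_j^{-\epsilon}$ in which $v$ has no $c$-letters and equals $1$. Labels of simple cycles are reduced, and so are their subwords.

\begin{lemma}\label{hide}
Let $w$ be a reduced word over $S(T,L)$ with at least one $c$-letter and fewer than $L$ letters $t^{\pm1}$. Then $w\ne1$, and no part of the expanded word lying between two hidden letters represents an element of $U$. Consequently, if $F_{r+1}$ is the free group on $t,c_1,\dots,c_r$, then $M*F_{r+1}\to U*\la t\ra$ is a covering without new words of length less than $L$.
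\end{lemma}

\proof Between two consecutive hidden letters stands a word $t^{\epsilon jL}vt^{\delta kL}$, where $\epsilon,\delta=\pm1$ and $v$ has no $c$-letters. The powers of $t$ in the normal form of $v$ have exponents of absolute value less than $L$. So the normal form of $t^{\epsilon jL}vt^{\delta kL}$ begins and ends with a non-trivial power of $t$, unless $v=1$, $j=k$ and $\epsilon=-\delta$. That case is excluded. Likewise the part before the first hidden letter ends, and the part after the last one begins, with a non-trivial power of $t$. Hence the hidden letters are separate syllables of the normal form of $w$. The last statement follows because $M*\la t\ra$ embeds in $U*\la t\ra$. \endproof

Thompson's group $V$ is finitely presented, has solvable word problem and contains all finite groups. Put $Q_0=(V\times\Z)*\Z$ and $Q=Q_0*\Z$. The group $Q$ will provide a first approximation to every $\alpha_i$.

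\begin{lemma}\label{dense}
Let $k\ge2$. For all sufficiently small $p$, every open interval of length $p^k$ in $[0.9,1]$ contains $\varphi(Q,S)$ for some generating set $S$ of $Q$.
\end{lemma}

\proof All asymptotic notation refers to $p\to0$, with constants depending only on $k$. Any free product $M$ of finitely many groups, each finite or of the form $\Z\times\Z/j$, embeds in $Q_0$. By Lemma \ref{hide}, the marked group $M*F_{r+1}$ is a limit of markings of $Q$, where $r$ is the fixed number of generators of $Q_0$. By (P1) and (P2), it suffices to choose the factors of $M$ so that the sum of their values of $\varphi$, plus $\varphi(F_{r+1})=O(p)$, lies in the given interval.

{\em Step 1.} In this proof only, let $\chi_n$ and $\varphi_n$ refer to the complete graph on $n$ vertices, which is a Cayley graph of $\Z/n$. Thus $\varphi_1=0$ and $\varphi_2=p/(1+p)$. Let $n\le j_1=\lfloor 3/(4p)\rfloor$, and let $\kappa$ be the size of the cluster of a fixed vertex in this graph. We have $\chi_{n+1}\le4$, and comparison with a subcritical branching process gives $\Ex\kappa^2=O(1)$. Adding one vertex to the graph, we obtain
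$$\chi_{n+1}-\chi_n=\Ex\bigl[(1-(1-p)^\kappa)\,\chi_{n+1-\kappa}\bigr].$$
This difference is $O(p)$, so $\chi_{n+1-\kappa}=\chi_{n+1}+O(p\kappa)$. Substituting back gives $\chi_{n+1}-\chi_n=p\chi_n\chi_{n+1}+O(p^2)$, that is,
\begin{equation}\label{step}
\varphi_{n+1}-\varphi_n=\varphi_2+O(p^2).
\end{equation}

Now take $j=j_1$. The $j$-regular tree has $\varphi=j\varphi_2$ and expected cluster size $\chi'=1+\sum_{s\ge1}j(j-1)^{s-1}p^s\le4$. Counting simple paths gives $\chi_{j+1}\le1+\sum_{s\ge1}j(j-1)\cdots(j-s+1)p^s$. The first series dominates the second one term by term, so by Fatou's lemma
$$\liminf_{p\to0}\,j(\chi'-\chi_{j+1})\ge\sum_{s\ge3}\binom{s-1}{2}\Bigl(\frac34\Bigr)^s=27.$$
Hence, for small $p$,
\begin{equation}\label{drop}
j_1\varphi_2-\varphi_{j_1+1}\ge(\chi'-\chi_{j_1+1})/16>p.
\end{equation}

Given $y\in[0.8,1]$, put $N=\lceil y/\varphi_2\rceil\ge j_1$ and consider the numbers $\varphi_{j+1}+(N-j)\varphi_2$ for $0\le j\le j_1$. The first lies in $[y,y+p)$, the last is less than $y$ by (\ref{drop}), and consecutive ones differ by $O(p^2)$ by (\ref{step}). So one of them lies in $[y,y+cp^2]$, where $c$ is an absolute constant.

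{\em Step 2.} Let $\ell=k+1$ and $jp\le\frac18$. Mark the groups $\Z\times\Z/j$ and $\Z/\ell\times\Z/j$ by $\{\pm1\}\times\Z/j$, and let $\delta_j$ be the difference of their values of $\varphi$. In the second group, $j^{\ell-1}$ cycles of length $\ell$ through the identity have new labels. Every new word has length $s\ge\ell$, and there are at most $2^sj^{s-1}$ new words of length $s$. Both values of $\chi$ lie in $[1,2]$. So by Lemma \ref{cover}, $\delta_j$ lies between two positive constant multiples of $j^{\ell-1}p^\ell$.

Let $J$ be the least power of $2$ with $J^{\ell-1}p^\ell\ge p^2$. Then $Jp=o(1)$. Choose a constant integer $A$ such that $A\delta_J\ge cp^2$ and $\delta_{2j}\le A\delta_j$ for $j\le J/2$. Take $A$ copies of $\Z\times\Z/j$ for each $j=1,2,4,\dots,J$. The sum $\sigma$ of their values of $\varphi$ is $o(1)$. Replace some of them by $\Z/\ell\times\Z/j$, greedily from $j=J$ down to $j=1$. In this way we can decrease the sum by any amount in $[0,cp^2]$, with an error of at most $\delta_1=O(p^{k+1})$.

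It remains to apply Step 1 with $y$ equal to the midpoint of the given interval minus $\sigma+\varphi(F_{r+1})$, and to remove the excess by Step 2. \endproof

We turn to the embedding. For groups $H\le B$ and a homomorphism $\pi\colon H\to P$, consider the HNN extension
$$\cR(B,H,\pi,P)=\la B\times P,\ \theta\mid\theta^{-1}h\theta=h\,\pi(h),\ h\in H\ra.$$
Its associated subgroups are $H$ and the graph of $\pi$. We use words whose letters are $\theta^{\pm1}$, elements of $B$ and elements of $P$. For such a word $u$, let $\bar u\in B$ be the product of its $B$-letters.

\begin{lemma}\label{rope}
Let $\cR=\cR(B,H,\pi,P)$.

(a) The word problem in $\cR$ is solvable, uniformly, given solutions of the word problems in $B$ and $P$, a membership test for $H$ and an algorithm for $\pi$.

(b) If a word $w$ without $P$-letters represents an element of $P$, then this element is a product of elements $\pi(\bar u)$, where the $u$ are pairwise disjoint subwords of $w$ with $\bar u\in H$.

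(c) Let $P\to P'$ be an epimorphism and $\cR\to\cR'$ the induced one. Suppose that $w$ equals $1$ in $\cR'$ but not in $\cR$. Then some word equal to $1$ in $P'$ but not in $P$ is obtained from a scattered subword of $w$ consisting of $P$-letters by inserting elements $\pi(\bar u)^{\pm1}$. Here the $u$ are subwords of $w$ with $\bar u\in H$, and every letter of $w$ lies in at most two of them.
\end{lemma}

\proof Part (a) follows from Britton's lemma. By the same lemma, if $w$ represents an element of $B\times P'$ in $\cR'$, then its $\theta$-letters can be matched like brackets, with pairs of two types:
$$\theta^{-1}u\theta\ \hbox{ with }u=\bar u\hbox{ in }\cR',\qquad\quad\theta u\theta^{-1}\ \hbox{ with }u=\bar u\,\pi(\bar u)\hbox{ in }\cR'.$$
In both cases $\bar u\in H$. The values of these subwords are $\bar u\,\pi(\bar u)$ and $\bar u$, respectively.

Let $v$ be $w$ or the word inside a pair. Replace every maximal bracketed subword of $v$ by $\pi(\bar u)$ or by $1$, according to its type, and delete the remaining $B$-letters. The resulting word $v^\circ$ represents the $P'$-coordinate of $v$. Taking $P'=P$ and $v=w$ gives (b).

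For (c), consider the word $w^\circ$, the words $u^\circ$ for pairs of the first type, and the words $u^\circ\pi(\bar u)^{-1}$ for pairs of the second type. They all have the required form and equal $1$ in $P'$. If they all equalled $1$ in $P$, then, by induction from the innermost pairs, the bracketed subwords would have the same values in $\cR$. Then $w=1$ in $\cR$, a contradiction. \endproof

Let $Y=F(a,y)$, and let $Y_0$ be the subgroup freely generated by the elements $y_k=a^{-k}y^ka^k$, $k\ge1$. A reduced product $y_{k_1}^{\pm1}\cdots y_{k_n}^{\pm1}$ has length at least $k_1+\dots+k_n$ in $Y$. So membership in $Y_0$ is decidable. For a group $J$ generated by a sequence $h_1,h_2,\dots$, put
$$\widehat J=\cR(Y,Y_0,\ y_k\mapsto h_k,\ J).$$
This group contains $J$ and is generated by three elements: $a$, $y$ and the stable letter. The {\em weight} of a word in the letters $h_k^{\pm1}$ is the sum of their indices. An element of $Y_0$ of length $n$ in $Y$ is mapped to a word of weight at most $n$.

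Let $F$ be a free group of rank three. Fix a standard numbering of the programs which print words of $F$, at most one at each step. Let $f_{e,k}$ be the word printed by program $e$ at step $k$, or $1$ if nothing is printed. Put
$$H_e=\cR(Y,Y_0,\ y_k\mapsto f_{e,k},\ F).$$
This group has six generators, and its word problem is solvable uniformly in $e$ by Lemma \ref{rope}(a).

\begin{lemma}\label{univ}
There are a finitely presented group $B$ with solvable word problem, an integer $C\ge1$ and embeddings $H_e\le B$, computable from $e$, such that $|h|_{H_e}\le C|h|_B$ for all $e$ and all $h\in H_e$. In particular, one can decide whether an element of $B$ lies in $H_e$ and, if so, write it in the generators of $H_e$.
\end{lemma}

\proof Let $J$ be the restricted direct product of all $H_e$, with the generators listed factor by factor. By Lemma \ref{rope}(a), $\widehat J$ has solvable word problem. By Lemma \ref{rope}(b), an element $h\in H_e$ is a product of at most $|h|_{\widehat J}$ generators of $J$ and their inverses. Projecting onto $H_e$, we get $|h|_{H_e}\le|h|_{\widehat J}$.

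By \cite[Theorem 1.1]{BORS}, a finitely generated group whose word problem is solvable in time $T(n)$, with $T^4$ superadditive, embeds with bounded distortion in a finitely presented group with isoperimetric function equivalent to $n^2T(n^2)^4$. Apply this to $\widehat J$ with a computable $T$. The resulting group $B$ has a computable isoperimetric function, so its word problem is solvable. For the last statement, compare a given $h\in B$ with all words of length at most $C|h|_B$ in the generators of $H_e$. \endproof

We fix $B$ and $C$ once and for all.

Let $m_1,m_2,\dots$ be a computable sequence of positive integers. Take disjoint alphabets $\Sigma_i$ with $m_i$ letters. Let $X_i$ be the set of non-empty positive words over $\Sigma_i$, and let $X=\bigcup X_i$. For $W\subseteq X$ put
$$A_i(W)=\la\Sigma_i,q_i\mid r_x=1,\ x\in W\cap X_i\ra,\qquad r_x=[q_i,xq_ix^{-1}].$$

\begin{lemma}\label{graph}
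The word problem in $A_i(W)$ is solvable with an oracle for $W$, uniformly in $i$. Let $x\in X_i\setminus W$. Then $r_x\ne1$ in $A_i(W)$. Every word which equals $1$ in $A_i(W\cup\{x\})$ but not in $A_i(W)$ contains a cyclic shift of $xx^{-1}xx^{-1}$ as a scattered subword.
\end{lemma}

\proof The group $A_i(W)$ is a semidirect product of a right-angled Artin group and $F(\Sigma_i)$. The Artin generators are $q^g=gq_ig^{-1}$, $g\in F(\Sigma_i)$. Two different generators $q^g,q^h$ commute exactly when $g^{-1}h$ or $h^{-1}g$ belongs to $W$. This gives the first two statements.

A word in the Artin generators equals $1$ if and only if its letters can be divided into pairs of mutually inverse letters so that any two interlacing pairs commute. Indeed, a trivial word can be erased by cancellations and interchanges of adjacent commuting letters, and we pair the letters which cancel. Conversely, given such a pairing, a pair at minimal distance can be cancelled.

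Let $w$ be as in the last statement. Its $\Sigma_i$-letters trace a closed path in the Cayley tree of $F(\Sigma_i)$. The word $w$ equals the product of the elements $(q^g)^{\pm1}$, where $g$ runs over the points at which the letters $q_i^{\pm1}$ are read. Take a pairing which is valid for $W\cup\{x\}$. It is not valid for $W$, so a pair of letters $(q^g)^{\pm1}$ interlaces a pair of letters $(q^{gx})^{\pm1}$. Thus the closed path visits $g,gx,g,gx$ in this cyclic order. Each of the four arcs crosses, in order, all edges of the geodesic between its ends. \endproof

Let $J_W$ be the restricted direct product of the groups $A_i(W)$. List its generators factor by factor, so that the generators of the $i$-th factor have indices at least $i$. Put $P_W=\widehat{J_W}$. The three generators of $P_W$ define an epimorphism $F\to P_W$. The group $P_W$ is obtained from $P_\emptyset$ by imposing the relations $r_x=1$, $x\in W$, and we can rewrite these as words of $F$.

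Call $W$ {\em admissible} for $e$ if all words printed by program $e$ equal $1$ in $P_W$. In this case $F\to P_W$ extends to a homomorphism $\pi\colon H_e\to P_W$ which kills the other three generators of $H_e$. We define
$$E_W=\cR(B,H_e,\pi,P_W),\qquad\Gamma_W=E_W*\la t\ra,$$
omitting $e$ from the notation.

\begin{lemma}\label{fp}
For admissible $W$, the word problem in $\Gamma_W$ is solvable by one algorithm, given $e$ and an oracle for $W$. If the words printed by $e$ normally generate the kernel of $F\to P_W$, then $\Gamma_W$ is finitely presented.
\end{lemma}

\proof The first statement follows from Lemmas \ref{rope}(a), \ref{univ} and \ref{graph}.

For a word $u$ in the six generators of $H_e$, let $u_B$ be its value in $B$, and let $u_F\in F$ be obtained by deleting the three generators which do not come from $F$. Consider the finitely presented group obtained from $(B\times F)*\la\theta\ra$ by imposing $\theta^{-1}u_B\theta=u_Bu_F$ for the six one-letter words $u$. Since $B$ commutes with $F$, this relation then holds for all words $u$. Let $s$ be the stable letter of $H_e$ and take $u=s^{-1}y_k^{-1}sy_kf_{e,k}$. Then $u_B=1$, so $f_{e,k}=u_F=1$. Thus all relations of $P_W$ hold in our finitely presented group, and it coincides with $E_W$. \endproof

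Let $b_1,\dots,b_r$ be the generators of $B$ (chosen non-trivial), the three generators of $P_W$, and $\theta$. The number $r$ is an absolute constant. Given a computable sequence of positive integers $K_i$, consider the generating sets
$$S_i=S\bigl((\Sigma_i\cup\{q_i\})^{\pm1},\ 8CK_i\bigr)$$
of $\Gamma_W$. The set $S_i$ has $d_i=2(m_i+r+2)$ elements. The following estimate is the key point of the construction.

\begin{lemma}\label{key}
Let $W$ be admissible, let $x\in X_j\setminus W$ have length $n$, and put $W'=W\cup\{x\}$. Consider the covering $(\Gamma_W,S_i)\to(\Gamma_{W'},S_i)$.

(a) If $j\ne i$, then every new word has length at least $4njK_i$.

(b) If $j=i$, then there is a new cycle of length at most $4n+4$, and $\Delta(z)\le(24z)^{4n}$ whenever $0<d_iz\le\frac12$.
\end{lemma}

\proof Put $L=8CK_i$. Let $w$ be a new cycle with $\tau$ letters $t^{\pm1}$. The expanded word equals $1$ in $E_{W'}*\la t\ra$. So it can be erased by repeatedly deleting a subword which is written in one free factor and equals $1$ there. Since $w\ne1$ in $\Gamma_W$, one of the deleted words, say $v$, equals $1$ in $E_{W'}$ but not in $E_W$.

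The word $v$ consists of visible letters of $w$, in their original order, and some number $h$ of hidden letters. The part of the expanded word between any two letters of $v$ represents an element of $E_{W'}$. By Lemma \ref{hide}, any two $c$-letters of $w$ which contribute to $v$ are separated by at least $L$ letters $t^{\pm1}$. By the same lemma, $\tau\ge L$ if $h\ge1$. Hence $h\le2\tau/L$.

Apply Lemma \ref{rope}(c) to $v$ and $E_W\to E_{W'}$, and spell the inserted elements using Lemma \ref{univ}. We get a word which equals $1$ in $P_{W'}$ but not in $P_W$. It consists of visible letters of $w$ and at most $2Ch$ letters from the three generators of $P_W$ and their inverses. Apply Lemma \ref{rope}(c) again, now to $\widehat{J_W}\to\widehat{J_{W'}}$. We get a word which equals $1$ in $J_{W'}$ but not in $J_W$. It consists of visible letters of $w$, in their original order, and inserted letters of total weight at most
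$$4Ch\le\tau/K_i.$$
By Lemma \ref{graph}, applied to its projection onto the $j$-th factor, this word contains a cyclic shift $x^*$ of $xx^{-1}xx^{-1}$ as a scattered subword.

If $j\ne i$, then all $4n$ letters of $x^*$ are inserted ones, and each has index at least $j$. So $|w|\ge\tau\ge4njK_i$. This proves (a).

Let $j=i$. The word $r_x$ is new and has length $4n+4$, which gives the first claim of (b). At most $\tau$ letters of $x^*$ are inserted ones. So we can mark $4n$ positions in $w$: those which supply letters of $x^*$, and as many letters $t^{\pm1}$ as are needed. The word $w$ is determined by the following data: the shift $x^*$; the set of its letters which come from $w$; the type of each marked position (a letter of $x^*$, $t$ or $t^{-1}$); and the $4n+1$ words in the gaps. Therefore
$$\Delta(z)\le4n\cdot2^{4n}\cdot3^{4n}\,z^{4n}(1-d_iz)^{-4n-1}\le8n(12z)^{4n}\le(24z)^{4n}.$$
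This completes the proof. \endproof

The next lemma contains the self-reference.

\begin{lemma}\label{tune}
Let $n_0\ge1$. Suppose that for every $i$ we are given, computably in $i$, computable sequences of positive numbers $\lambda_n,\mu_n$ ($n\ge n_0$) and a computable sequence of numbers called targets. Suppose also that a number $I_i(W)$ is defined for every $e$ and every $W$ admissible for $e$. Assume the following for all such $e,W$ and all $n\ge n_0$, where $m=m_i$.

(1) One algorithm computes $I_i(W)$ from $i$, $e$ and an oracle for $W$, and $I_i(W)$ does not increase when $W$ grows.

(2) If $x\in X_i\setminus W$ and $|x|=n$, then $\lambda_n\le I_i(W)-I_i(W\cup\{x\})\le\mu_n$.

(3) Adding to $W$ finitely many words $x$, each lying in some $X_j$ with $j\ne i$ and $j|x|\ge n$, changes $I_i$ by at most $\mu_n/2$.

(4) $3\mu_n\le\min(m^n\lambda_n,\,m^{n+1}\lambda_{n+1})$ and $\mu_{n+1}\le\mu_n/2$.

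(5) Some target $\xi$ satisfies $\mu_{n_0}<\xi-I_i(W)<3\mu_{n_0}$.

\noindent Then there are $e$ and an admissible $W$ such that $\Gamma_W$ is finitely presented, has solvable word problem, and for every $i$ the number $I_i(W)$ is one of the targets for $i$.
\end{lemma}

\proof For each $e$ consider the following procedure. In the background it prints all words of $F$ which equal $1$ in $P_\emptyset$, and all $r_x$ with $|x|<n_0$. It maintains a cofinite set $W\subseteq X$, initially $W=X$. It runs through the stages $(i,n)$, where $i\ge1$ and $n\ge n_0$, in order of non-decreasing $i+n$.

At the beginning of stage $(i,n_0)$ it finds a target $\xi_i$ as in (5) for the current $W$. From then on we write $g_i=\xi_i-I_i(W)$. At stage $(i,n)$ it takes the $m^n$ words $x\in X_i$ of length $n$ one by one. For each of them it computes the current $g_i$, by the algorithm from (1), until it certifies either $g_i>2\mu_n$ or $g_i<3\mu_n$. In the first case it removes $x$ from $W$. In the second case it keeps $x$ forever and prints $r_x$.

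By the recursion theorem, there is an $e$ such that program $e$ prints the same set of words as this procedure with parameter $e$. Fix this $e$. Whatever the computations return, a word $r_x$ is never printed for a removed $x$. So the current set $W$ is admissible for $e$ at every moment. It follows that every call of the algorithm from (1) halts with a correct answer, and every stage is completed.

We claim that $\mu_n\le g_i\le m^n\lambda_n$ at the beginning of stage $(i,n)$. For $n=n_0$ this follows from (4) and (5). Assume it for $n$. By (2), during the stage $g_i$ does not increase and remains at least $\mu_n$. If all $m^n$ words were removed, then (2) would give $g_i\le0$. So some word is kept, and at the end of the stage
\begin{equation}\label{gap}
\mu_n\le g_i<3\mu_n.
\end{equation}
Every stage $(j,n')$ between $(i,n)$ and $(i,n+1)$ has $j\ne i$ and $jn'\ge j+n'-1\ge n$. By (1) and (3), we have $\mu_n/2\le g_i<3\mu_n$ at the beginning of stage $(i,n+1)$. Now (4) gives the claim for $n+1$.

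Let $W$ be the set of words which are never removed. It is decidable and admissible, and the printed words normally generate the kernel of $F\to P_W$. By Lemma \ref{fp}, $\Gamma_W$ is finitely presented and has solvable word problem. An approximation to $I_i(W)$ uses finitely many queries to $W$, so the current values of $I_i$ converge to $I_i(W)$. Since $\mu_n\to0$, (\ref{gap}) gives $I_i(W)=\xi_i$. \endproof

\proof[Proof of Theorem \ref{main}.] For a given $i$ write $p=\alpha_i$, and compute integers $m=m_i$ and $K_i$ with
$$p^{-1/2}\le m\le2p^{-1/2},\qquad2^{-K_i}\le p.$$
We choose $p_0\le96^{-16}$ so small that for every $p<p_0$ we have $d_ip\le1/20$ and Lemma \ref{dense} holds with $k=128$. Since $r$ is an absolute constant, so is $p_0$.

Let $I_i(W)=\chi(\Gamma_W,S_i)$ at the parameter $p$, and put
$$n_0=32,\qquad\lambda_n=(p/2)^{4n+4},\qquad\mu_n=8(48p)^{4n}.$$
The targets are the numbers $1/\varphi(Q,S)$, where $S$ runs over the generating sets of $Q$ with $\chi(Q,S)<\infty$. By (P1) they can be listed effectively. We check the conditions of Lemma \ref{tune}.

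Condition (1) follows from (P1) and Lemmas \ref{fp} and \ref{cover}. Condition (2) follows from Lemmas \ref{cover} and \ref{key}(b).

In (3), add the words one at a time. By Lemma \ref{key}(a), the resulting covering has no new words of length less than $4nK_i$. By Lemma \ref{cover}, $I_i$ changes by at most
$$8\sum_{s\ge4nK_i}(2d_ip)^s\le16\cdot2^{-4nK_i}\le16p^{4n}\le\mu_n/2.$$

In (4), the inequality $3\mu_n\le m^{n+1}\lambda_{n+1}$ means that $6144\cdot96^{4n}p^{-8}\le m^{n+1}$. It holds for $n\ge32$ because $m\ge96^4p^{-1/4}$ and $m\ge6144$. The other two inequalities follow from $m(p/2)^4\le1$ and $(48p)^4\le\frac12$.

For (5), write $I=I_i(W)$ and $\mu=\mu_{32}$. Then $1\le I\le20/19$. The interval with ends $1/(I+3\mu)$ and $1/(I+\mu)$ lies in $[0.9,1]$ and has length at least $\mu\ge p^{128}$. By Lemma \ref{dense}, it contains some $\varphi(Q,S)$ in its interior.

Lemma \ref{tune} now gives a finitely presented group $\Gamma$ with solvable word problem and generating sets $S_i'$ of $Q$ such that $\chi(\Gamma,S_i)=1/\varphi(Q,S_i')$ at $p=\alpha_i$. This means that
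$$\varphi(\Gamma,S_i)+\varphi(Q,S_i')=1.$$
Put $G=\Gamma*Q$ and $Z_i=S_i\cup S_i'$. By (P2), $p_c(G,Z_i)=\alpha_i$ for every $i$. Finally, $G$ is a free product of two infinite finitely generated groups, so it is $k$-free-like for all large $k$ by \cite[Remark 5]{OS}. \endproof

For the next two proofs we need three known results. Let $\omega(G,S)$ denote the exponential growth rate.

(P3) $p_c(G,S)\le1/\omega(G,S)$ \cite{Ly}.

(P4) Passing to a quotient group does not decrease $p_c$ \cite{BS}. If the kernel is non-trivial and $p_c<1$, then it strictly increases $p_c$ \cite{MS}.

(P5) If a Cayley graph has degree at most $d$ and growth rate at least $g>1$, then for $p\le p_c$ the cluster of $1$ has at least $n$ vertices with probability at most $An^{-\delta}$. Here $A$ and $\delta>0$ are explicit functions of $d$ and $g$. Moreover, $p_c$ is continuous along locally convergent sequences of such graphs. See \cite[Theorems 1.1, 1.2 and the subsequent remarks]{Hu}.

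\proof[Proof of Theorem \ref{conv}.] Suppose that the word problem is solvable. Fix a generating set $S_0$ and a rational number $g_0$ with $1<g_0\le\omega(G,S_0)$. We can list all generating sets $S$, each with a number $s$ such that the elements of $S_0$ have $S$-length at most $s$. Then $\omega(G,S)\ge g_0^{1/s}$. Let $p\in(0,1)$ be rational. By (P1), $p<p_c(G,S)$ if and only if $\beta_R<1$ for some $R$. By (P5), $p>p_c(G,S)$ if and only if the bound $An^{-\delta}$ fails for some $n$. Both conditions are verified by finite computations when they hold. So $p_c(G,S)$ is computable uniformly in $S$.

Suppose now that some $p_c(G,S)$ is computable. It is less than $1$ by (P3). For a word $w$, let $G_w$ be the quotient of $G$ by the normal closure of $w$, generated by the image of $S$. By (P4), $w\ne1$ in $G$ if and only if $p_c(G,S)<p<p_c(G_w)$ for some rational $p$.

By (P1) and (P4), $p<p_c(G_w)$ if and only if every quotient of $G_w$ has $\beta_R<1$ for some $R$. Identify a quotient with the set of words which equal $1$ in it. Then the quotients of $G_w$ form a closed subset of a Cantor space, and its complement is an effective union of cylinders. For a fixed $R$, the condition $\beta_R<1$ depends on finitely many words. By compactness, the inequality $p<p_c(G_w)$ is verified by a finite computation when it holds. Hence we can list the words which are not equal to $1$ in $G$. Since $G$ is recursively presented, its word problem is solvable. \endproof

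\proof[Proof of Theorem \ref{hyp}.] If either statement fails, then there are generating sets $Z_1,Z_2,\dots$, pairwise inequivalent under automorphisms, such that the sequence $p_c(G,Z_i)$ is non-decreasing. By \cite{AL}, there is $c>0$ such that $\omega(G,S)\ge c\,\#S$ for all $S$. So the sizes of the $Z_i$ are bounded, by (P3). Passing to a subsequence, we may assume that the marked groups $(G,Z_i)$ converge to a marked group $(G_\infty,Z)$. The growth rates $\omega(G,Z_i)$ are bounded away from $1$ \cite{Kou}. By (P5), $p_c(G,Z_i)\to p_c(G_\infty,Z)$.

Over a hyperbolic group, every system of equations in finitely many variables is equivalent to a finite subsystem \cite{WR}. Applying this to the relations of $G_\infty$, we see that for large $i$ the bijection $Z\to Z_i$ extends to an epimorphism $G_\infty\to G$. At most one of these epimorphisms is injective, because the $Z_i$ are inequivalent. By (P3) and (P4), $p_c(G,Z_i)>p_c(G_\infty,Z)$ for all large $i$. This is impossible for a non-decreasing sequence with limit $p_c(G_\infty,Z)$. \endproof

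\proof[Proof of Theorem \ref{spec}.] Write $\|G\|=d\rho$ for the norm of the adjacency operator of a marked group. Let $D_N$ be the free product of $N$ groups of order $2$. For a marked group $\Gamma$, let $g_h(\zeta)$ be the generating function of the words representing $h\in\Gamma$, and let $g=g_1$. Let $v(s)=2s/(1+\sqrt{1+4s^2})$ be the positive root of $v^2+v/s=1$. We use the following case of the free product formula (see \cite[Section 9]{Wo}):
\begin{equation}\label{norm}
\|\Gamma*D_N\|=\inf\{\Psi(\zeta)\colon\zeta>0,\ g(\zeta)<\infty\},\qquad\Psi(\zeta)=\frac1\zeta+Nv(\zeta g(\zeta)).
\end{equation}

Here is a short proof. Define a positive function $f$ on $\Gamma*D_N$ as a product over the normal form, where a syllable $h\in\Gamma$ contributes $g_h(\zeta)/g(\zeta)$ and each of the $N$ involutions contributes $v(\zeta g(\zeta))$. The sum of $f$ over the neighbours of a vertex equals $\Psi(\zeta)f$, except at $1$, where it is smaller. So the norm is at most $\Psi(\zeta)$. Conversely, let $0<z<1/\|\Gamma*D_N\|$. Let $\gamma$ be the generating function, at $z$, of closed walks at $1$, and let $u$ be that of first-return walks starting with a given involution. With $\zeta=z/(1-Nu)$, decomposing walks gives $z\gamma=\zeta g(\zeta)$ and $u=z^2/(\gamma^{-1}+u)$. Hence $u/z=v(\zeta g(\zeta))$ and $1/z=\Psi(\zeta)$. This proves (\ref{norm}).

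Take all $m_i$ equal to $m=2\cdot576^4$, so that $d=d_i$ does not depend on $i$. Take $N$ large compared with $d$, and put $\zeta_0=N^{-1/2}$. Then $1\le g\le2$ on $(0,4\zeta_0]$, and $0.9\le v'\le1$ on $[0,8\zeta_0]$. So $\Psi(\zeta_0)\le3\sqrt N$, while $\Psi>3\sqrt N$ outside $[\zeta_0/3,4\zeta_0]$. Thus the infimum in (\ref{norm}) can be taken over this segment.

Under a covering, $g(\zeta)$ increases by the sum of $\zeta^{|w|}$ over all new words. Erasing loops one at a time shows that every new word contains a new cycle as a scattered subword. So on our segment the increase of $g$ is at most $2\Delta(2\zeta)$. The increase of $\Psi$ is between $1$ and $4\sqrt N$ times that of $g$. Put
$$I_i(W)=-\|(\Gamma_W,S_i)*D_N\|,\qquad\lambda_n=(\zeta_0/3)^{4n+4},\qquad\mu_n=8\sqrt N(192\zeta_0)^{4n},$$
and take all $K_i$ equal to an integer $K$ with $2^{-K}\le\zeta_0$. Conditions (1) and (2) of Lemma \ref{tune} follow from (\ref{norm}) and Lemmas \ref{fp} and \ref{key}(b). The change in (3) is at most $4\sqrt N\sum_{s\ge4nK}2^{-s}\le\mu_n/2$ by Lemma \ref{key}(a). Condition (4) holds for a large $n_0$ by the choice of $m$.

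We shall take $G=(\Gamma_W*D_N)\times F_2\times\Z$. Mark $F_2$ by a generating set $T$ and $\Z$ by $\{\pm1,\dots,\pm j\}$. Norms and degrees add under direct products. So the spectral radius of $G$ equals $\rho_i$ exactly when
\begin{equation}\label{targ}
-I_i(W)=\rho_i(d+N)+\rho_i\,\#T-\|(F_2,T)\|-2j(1-\rho_i).
\end{equation}
The targets are the negatives of the right-hand sides, over all $T$ and $j$. It remains to show that they form a computable sequence which is dense in $\mathbb R$.

By Haagerup's inequality \cite{Ha}, a function supported in the standard ball of radius $R$ in $F_2$ has convolution norm at most $(R+1)^2$ times its $\ell^2$-norm. Applied to powers of the adjacency operator, this shows that $\|(F_2,T)\|$ is computable from $T$. Next use Lemma \ref{hide} with $U=\la b\ra$, trivial $M$ and $b_1=\dots=b_{k-1}=b$. We get generating sets $T$ of $F_2$ with $2k$ elements of length $O(kL)$ and with girth at least $L$. The same inequality, applied to the power $\lfloor(L-1)/2\rfloor$, shows that their norms tend to $\|F_k\|=2\sqrt{2k-1}$ as $L\to\infty$.

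The sequence $2k\rho_i-2\sqrt{2k-1}$ tends to $+\infty$, and each of its tails is dense modulo $2(1-\rho_i)$. Indeed, given $\epsilon>0$, choose $k_0\ge1$ such that $2k_0\rho_i$ is congruent to some $\eta$ with $|\eta|<\epsilon$. Along $k=sk_0$ the sequence is congruent to $s\eta-2\sqrt{2sk_0-1}$, which is unbounded and eventually has steps smaller than $\epsilon$. Hence the numbers (\ref{targ}) are dense, condition (5) holds, and Lemma \ref{tune} completes the proof. \endproof

\begin{remark}{\rm No computable sequence contains all computable numbers of an interval. So, by Theorems \ref{main} and \ref{conv}, every computable number in $(0,p_0)$ is a critical probability of some finitely presented group of exponential growth, but no single such group realizes all of them. The constant $p_0$ depends on the number of generators of $B$ and on Lemma \ref{dense}. We have not tried to estimate it.}
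\end{remark}

\end{document}
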